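\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Lex}{\mathrm{Lex}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\To}{\Rightarrow}
\newcommand{\maps}{\colon}

\title{Spans in higher categories: symmetry and strictification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the spans in any bicategory with bipullbacks and a biterminal object form a monoidal tricategory in Trimble's sense, that this structure is symmetric and invariant under biequivalence, and that the underlying tricategory is triequivalent to a strict $3$-category. The symmetric monoidal structure is constructed for spans in an $(\infty,n)$-category, for every $n$, in both homotopical and algebraic form.
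\end{abstract}

\section{Introduction}

Hoffnung~\cite{Hof} showed that the spans in a strict $2$-category with iso-comma objects and finite products form a monoidal tricategory. We remove both the strictness and the bound on dimension from the hypothesis, and we strengthen the conclusion. In outline, the result is this:
\begin{quote}\itshape
Spans in a weak $n$-category with finite limits form a symmetric monoidal weak $(n+1)$-category in which every object is self-dual. For $n=2$, the underlying tricategory is triequivalent to a strict $3$-category.
\end{quote}
The first sentence is made precise in Theorems~\ref{main} and~\ref{mainbicat}, and the second in Theorem~\ref{strictspan}.

Two general results carry the proof. Theorem~\ref{bridge} turns an $(\infty,N)$-category into an algebraic weak $N$-category on a prescribed set of cells. In dimension four this yields all of Trimble's data and axioms at once. Theorem~\ref{strict} says that a tricategory can be made strict whenever the $2$-cells between its identity $1$-cells have no non-trivial automorphisms.

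\subsection{Spans in Low Dimensions}

The bicategory of spans in a category goes back to B\'enabou~\cite{Ben}. One dimension higher, a monoidal tricategory is by definition a one-object tetracategory in the sense of Trimble, whose definition is reproduced in~\cite[\S2]{Hof}.

\begin{theorem}[Hoffnung]
For a strict $2$-category with iso-comma objects and finite products, the objects, spans, maps of spans, and maps of maps of spans form a monoidal tricategory.
\end{theorem}

Stay~\cite{Sta} obtained a symmetry and duals after passing to isomorphism classes of maps of spans, which discards the $3$-cells. Street~\cite{Str} works with the tricategory of spans in a bicategory. Trimble~\cite{Tri} has sketched an approach to symmetry for spans of groupoids through cartesian tricategories.

It is conjectured in~\cite[\S1.3]{Hof} that a bicategory $\B$ with pullbacks and finite products has a monoidal tricategory of spans, monoidally triequivalent to that of any biequivalent $2$-category $\B'$ with the strict limits above. No definition of monoidal triequivalence is given there. We supply one and prove this statement in Theorem~\ref{mainbicat}, with one qualification: both sides carry the constraint cells given by our construction. For $\B'$ we obtain Hoffnung's cells and, up to equivalence, his composites and tensor products, but we do not compare our constraint cells with his formulas one by one.

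\subsection{Spans in Homotopy Theory}

Higher categories of spans in an $(\infty,1)$-category are well understood. They are constructed and characterized in \cite{Bar,Hau,GR,Mac,Ste,CLL}, and most recently in \cite{GHS,HN}. Since the base has only invertible higher cells, these constructions cover Hoffnung's setting only when every $2$-cell of $\B$ is invertible. They do not cover the $2$-category of categories, for example. Their output is a homotopical structure, and they do not produce a tetracategory.

Our construction over an $(\infty,n)$-category uses the diagrams of Barwick~\cite{Bar} and Haugseng~\cite{Hau}. As in~\cite{GHS}, the symmetry comes from the fact that the span construction preserves products. This part of the paper adapts known methods.

Our algebraic weak $N$-categories are a variant of those of Batanin~\cite{Bat}, Leinster~\cite{Lei} and Grothendieck--Maltsiniotis~\cite{Mal}. The passage to them is modelled on the fundamental $\infty$-groupoid of a space \cite{Bat,Mal,Bou}, and it uses the algebraically fibrant objects of Nikolaus~\cite{Nik}.

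\subsection{Coherence for Tricategories}

\begin{theorem}[Gordon, Power, Street \cite{GPS}]\label{gps}
Every tricategory is triequivalent to a Gray-category, which may be taken to have the same objects.
\end{theorem}

One cannot go further in general, because a strict $3$-category cannot carry a non-trivial Eckmann--Hilton braiding. The tricategory in~\cite{Hof} has strict interchange but weak associativity and units, while a Gray-category has strict associativity and units but weak interchange. We show that for spans all three can be made strict together.

The proof treats interchangers as rewriting rules, as in Forest and Mimram~\cite{FM}. Delpeuch and Vicary~\cite{DV} proved that this rewriting is confluent, and that it terminates on connected and boundary-connected string diagrams. It does not terminate in general, since closed components can orbit one another forever. Our new step is a description of all the cycles (Proposition~\ref{positive}). In place of termination we use Dehornoy's word reversing~\cite{Deh}.

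\subsection{Definitions of Limits and Spans}\label{defs}

We write $\Cat_n$ for the $\infty$-category of small $(\infty,n)$-categories. Throughout, $n\geq 1$.

\begin{definition}
An $(\infty,n)$-category $\B$ has {\bf finite limits} if its underlying $\infty$-category has pullbacks and a terminal object, and each functor $\B(X,-)$ takes these to limits in $\Cat_{n-1}$. Such $\B$, with the functors preserving finite limits, form a subcategory $\Lex_n$ of $\Cat_n$.
\end{definition}

For a bicategory this asks for bipullbacks and a biterminal object. Iso-comma objects are bipullbacks, so Hoffnung's $2$-categories are included.

\begin{definition}\label{cells}
For a bicategory $\B$, the {\bf globular set of spans} $G(\B)$ consists of
\begin{itemize}
\item the objects of $\B$ as $0$-cells,
\item the spans $A\xleftarrow{p}S\xrightarrow{q}B$ as $1$-cells,
\item the triples $(\varpi,f,\varrho)$, with $f\maps S\to S'$ a $1$-cell and $\varpi\maps p\To p'f$, $\varrho\maps q\To q'f$ invertible, as $2$-cells, and
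\item the $2$-cells $\gamma\maps f\To f'$ with $(p'\cdot\gamma)\varpi=\varpi'$ and $(q'\cdot\gamma)\varrho=\varrho'$ as $3$-cells.
\end{itemize}
\end{definition}

These are the cells used in~\cite{Hof}. The $3$-cells need not be invertible.

\subsection{Organization of Paper}

Section~\ref{sec-alg} defines algebraic weak $N$-categories, shows that they give tetracategories, and constructs them from $(\infty,N)$-categories. Section~\ref{sec-span} builds the higher category of spans from pullbacks, and Section~\ref{sec-mon} builds its monoidal structure from products. Section~\ref{sec-strict} proves the strictification.

\section{Monoidal Tricategories as Degenerate Weak Categories}\label{sec-alg}

\subsection{Operations and Terms}

Let $G$ be an $N$-globular set. For $k\geq1$, a {\bf $k$-boundary} in $G$ is a pair of parallel $(k-1)$-cells, any two objects being parallel. There is one $0$-boundary, which is empty. We write $G(b)$ for the set of $k$-cells with boundary $b$.

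{\bf Pasting schemes} are the globular sets generated as follows. A point is a pasting scheme. If $P_1,\dots,P_m$ are pasting schemes, so is $[m](P_1,\dots,P_m)$. This has objects $0,\dots,m$, the globular set of cells from $i-1$ to $i$ is $P_i$, and there are no other cells. For $\dim P\leq N$, let $P^*$ be the free strict $N$-category on $P$. The $P^*$ form a full subcategory $\Theta_N$ of strict $N$-categories.

We define sets of operations $\emptyset=\Omega_0\subset\Omega_1\subset\cdots$ and their algebras by induction, in such a way that strict $N$-categories are algebras. An $\Omega_0$-algebra is an $N$-globular set. The cells of the free $\Omega_i$-algebra on $P$ are called {\bf terms} over $P$. A term $s$ has a {\bf value} in $P^*$, and it determines a cell $s(x)$ for each map $x\maps P\to G$ to an $\Omega_i$-algebra.

The set $\Omega_{i+1}$ has one new operation $\omega=(P,c,s,t)$ for each choice of
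\begin{itemize}
\item a pasting scheme $P$ and a $k$-cell $c$ of $P^*$, where $\max(1,\dim P)\leq k\leq N$, and
\item parallel $\Omega_i$-terms $s,t$ over $P$ whose values are the source and target of $c$.
\end{itemize}
An $\Omega_{i+1}$-algebra is an $\Omega_i$-algebra $G$ equipped with a $k$-cell $\omega(x)\maps s(x)\to t(x)$ for each new $\omega$ and each $x\maps P\to G$. In a strict $N$-category, $\omega(x)$ is the image of $c$. Put $\Omega=\bigcup_i\Omega_i$.

\begin{definition}\label{weak}
A {\bf weak $N$-category} is an $\Omega$-algebra in which $s(x)=t(x)$ whenever $s,t$ are parallel $N$-dimensional terms over a pasting scheme that have the same value. Following Baez and Dolan~\cite{BD}, a {\bf $k$-tuply monoidal weak $N$-category} is a weak $(N+k)$-category with a single cell in each dimension below $k$.
\end{definition}

In the algebraic setting we take `symmetric' to mean $k$-tuply monoidal for every $k$.

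\begin{definition}
A map of $\Omega$-algebras $p\maps H\to G$ is a {\bf surjective equivalence} if $H(b)\to G(pb)$ is surjective for all $k$-boundaries $b$ with $k\leq N$, and bijective for $k=N$. Weak $N$-categories $G,G'$ are {\bf equivalent} if some weak $N$-category has surjective equivalences to both.
\end{definition}

\subsection{Recovering Trimble's Definition}

\begin{proposition}\label{trimble}
Every weak $4$-category is a tetracategory in the sense of \cite[\S2.2]{Hof}, on the same cells. Maps of $\Omega$-algebras preserve this structure strictly.
\end{proposition}

\begin{proof}
We first record the form of the definition. Consider the definitions of tricategory, trifunctor, tritransformation, trimodification and perturbation in~\cite{Gur}. Include the constituent bicategories, functors, transformations, modifications and adjoint equivalences, and treat inverses as data. Each item in these definitions is either a family of cells or a family of equations between parallel $3$-cells. It is indexed by the maps from a fixed pasting scheme $Q$ to the domain tricategory, and its cells have dimension at least $\dim Q$. Indeed, each definition runs over strings of objects and asks for a structure of the same kind, one dimension lower, on the product of the homs along the string. This is the recursion that defines pasting schemes.

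A tetracategory $\T$ consists of tricategories $\T(a,b)$, together with trifunctors, tritransformations, trimodifications and perturbations whose domains are products
\[ \T(a_0,a_1)\times\dots\times\T(a_{m-1},a_m),\qquad m\geq0, \]
subject to equations between perturbations. This description includes the data and axioms of the biadjoint biequivalences $\alpha,\lambda,\rho$. A choice of the $a_i$ and of a map from $Q$ to this product is the same as a map $[m](Q,\dots,Q)\to\T$.

So each datum is a family of $k$-cells indexed by the maps $P\to\T$, for a pasting scheme $P$ with $\dim P\leq k$, and its source and target are formal expressions in earlier data. Each axiom equates two formally parallel $4$-dimensional expressions indexed in the same way.

A strict $4$-category is a tetracategory with identity constraints. We go through the data in order, choosing for each a term over $P$ whose value is the corresponding cell of the strict tetracategory $P^*$. Suppose that the earlier data have been chosen. The source and target of the next datum are then parallel terms $s,t$, and their values bound the required cell $c$ of $P^*$. We take the operation $(P,c,s,t)$.

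The two sides of any axiom are now parallel $4$-dimensional terms. They have the same value because the axiom holds in $P^*$. Hence the axiom holds in every weak $4$-category.
\end{proof}

The argument applies to any choice of the brackets and interchange cells that are left implicit in Trimble's diagrams, and to any choice of formulas for composites of tritransformations. A surjective equivalence of one-object weak $4$-categories gives a strict monoidal functor of monoidal tricategories which is a triequivalence.

\subsection{Weak Categories from \texorpdfstring{$(\infty,N)$}{}-Categories}
\providecommand{\texorpdfstring}[2]{#1}

We use Rezk's simplicial model structure on simplicial presheaves on $\Theta_N$ \cite{Rez}; see also~\cite{Ara}. Its cofibrations are the monomorphisms and its fibrant objects are the $(\infty,N)$-categories. The representable presheaves are fibrant.

Let $D_k\in\Theta_N$ be the free $k$-cell. For a simplicial presheaf $X$, the vertices of the $X(D_k)$ form a globular set $X_\flat$. The functor $X\mapsto X_\flat$ has a left adjoint $K\mapsto\widehat K$. It takes the boundary of the $k$-globe to a subobject $\partial D_k\subset D_k$. For a pasting scheme $P$, the spine inclusion $\widehat P\to P^*$ is a trivial cofibration.

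For a $k$-boundary $b$ in $X_\flat$, let $X(b)$ be the fibre of $\Map(D_k,X)\to\Map(\partial D_k,X)$ over $b$. A trivial fibration of presheaves induces trivial fibrations on these fibres.

\begin{definition}
A {\bf presentation} of an $(\infty,N)$-category $X$ is a map of $N$-globular sets $\varphi\maps G\to X_\flat$ such that $G(b)\to\pi_0X(\varphi b)$ is surjective for all $k$-boundaries $b$ with $k\leq N$, and bijective for $k=N$.
\end{definition}

\begin{remark}\label{recursive}
Equivalently, a presentation consists of a family of objects meeting every equivalence class, together with a presentation of the hom $(\infty,N-1)$-category between any two members. For $N=0$ it is a choice of one point in each component. Thus presentations exist and can be pushed forward along equivalences, and the cells of a bicategory present that bicategory.
\end{remark}

\begin{theorem}\label{bridge}
A presentation $\varphi\maps G\to X_\flat$ induces on $G$ the structure of a weak $N$-category, with the following properties.
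\begin{enumerate}
\item For each $\omega=(P,c,s,t)$ and each $x\maps P\to G$, there is an extension $\bar x\maps P^*\to X$ of $\varphi x$ such that $\varphi(\omega(x))$ and $\bar x(c)$ are joined by a path in $X(D_k)$.
\item The structure depends on choices, but any two structures induced on presentations of equivalent $(\infty,N)$-categories are equivalent.
\end{enumerate}
\end{theorem}

\begin{proof}
A \emph{pair} $A=(X_A,G_A)$ consists of a simplicial presheaf, an $N$-globular set and a map $G_A\to(X_A)_\flat$. Pairs form a presheaf category, in which limits, colimits and monomorphisms are computed componentwise.

Let $J$ be a set of monomorphisms of pairs. A \emph{$J$-pair} is a pair $A$ with a chosen extension $V\to A$ for each $U\to V$ in $J$ and each map $U\to A$. Maps of $J$-pairs preserve the choices. Every pair generates a free $J$-pair, obtained by transfinitely attaching a copy of $V$ for each new map out of $U$, as in~\cite{Nik}. So the map to the free $J$-pair is a transfinite composite of pushouts of coproducts of maps in $J$.

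\medskip\noindent\emph{Step 1: operations as extension problems.}
By induction on $i$ we choose a set $J_i=\{j_\omega\mid\omega\in\Omega_i\}$ of monomorphisms of pairs whose presheaf components are trivial cofibrations. At the same time we make $G_A$ into an $\Omega_i$-algebra, functorially in the $J_i$-pair $A$.

Each $\theta\in\Theta_N$ is fibrant and simplicially discrete, so maps into it extend uniquely along trivial cofibrations. The pair $(\theta,\theta_\flat)$, which we also call $\theta$, is therefore a $J_i$-pair in exactly one way. It is part of the induction that its operations are the strict ones.

Let $\omega=(P,c,s,t)$ be new in $\Omega_{i+1}$, and let $U$ be the free $J_i$-pair on $(\widehat P,P)$. There is a canonical map of $J_i$-pairs $U\to P^*$. Both $\widehat P\to X_U$ and $\widehat P\to P^*$ are trivial cofibrations, so $X_U\to P^*$ is a weak equivalence.

The terms $s,t$ give a $k$-boundary in $G_U$ lying over the boundary of $c$. Attach a $k$-cell $e$ along it to both $G_U$ and $X_U$, and send $e$ to $c$. Factor the resulting map of presheaves as a monomorphism followed by a trivial fibration
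\[ X_U\cup e\longrightarrow Z\longrightarrow P^*. \]
Put $V=(Z,G_U\cup e)$ and let $j_\omega\maps U\to V$ be the inclusion. By two-out-of-three, $X_U\to Z$ is a trivial cofibration.

Let $A$ be a $J_{i+1}$-pair. A map $x\maps P\to G_A$ determines a map of $J_i$-pairs $U\to A$, which has a chosen extension $V\to A$. Define $\omega(x)$ to be the image of $e$. If $A=\theta$, uniqueness shows that this extension is the composite $V\to P^*\to\theta$, so $\omega(x)$ is the image of $c$. This completes the induction. Fix $J=\bigcup_iJ_i$ once and for all.

\medskip\noindent\emph{Step 2: a presentation can be made into a $J$-pair.}
Consider $j_\omega\maps U\to V$ and any map $U\to(X,G)$. Since $X$ is fibrant, $X_U\to X$ extends to $z\maps Z\to X$. The boundary of $e$ has an image $b$ in $G$, and $z(e)\in X(\varphi b)$. Choose $g\in G(b)$ and a path in $X(\varphi b)$ from $z(e)$ to $\varphi(g)$.

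This path is a homotopy on $X_U\cup e$ which is constant on $X_U$. It extends to a homotopy on $Z$ starting at $z$, because $\Map(Z,X)\to\Map(X_U\cup e,X)$ is a Kan fibration. The end of this homotopy, together with $e\mapsto g$, is an extension $V\to(X,G)$. Any choice of extensions makes $(X,G)$ a $J$-pair. The resulting $\Omega$-algebra structures on $G$ are the induced ones.

For (1), take the map $Z\to X$ used to define $\omega(x)$. Choose a section $\sigma$ of $Z\to P^*$ under $\widehat P$, and let $\bar x$ be the composite of $\sigma$ with $Z\to X$. The cells $e$ and $\sigma(c)$ lie in the same fibre of the trivial fibration $Z(D_k)\to P^*(D_k)$, which gives the path.

\medskip\noindent\emph{Step 3: the axioms.}
Let $s,t$ be parallel $N$-dimensional $\Omega_i$-terms over $P$ with the same value, and let $x\maps P\to G$. Let $U$ be the free $J_i$-pair on $(\widehat P,P)$. Factor the weak equivalence $X_U\to P^*$ as a trivial cofibration $X_U\to Z$ followed by a trivial fibration.

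The images of $s$ and $t$ in $Z$ have the same boundary $b$ and the same image in $P^*$, so they lie in one component of $Z(b)$. The map $X_U\to X$ determined by $x$ extends over $Z$. Hence $\varphi(s(x))$ and $\varphi(t(x))$ are homotopic relative to their boundary. By bijectivity in dimension $N$, we get $s(x)=t(x)$.

\medskip\noindent\emph{Step 4: uniqueness.}
Let $(X,G)$ and $(X',G')$ be presentations made into $J$-pairs, and let $f\maps X\to X'$ be a weak equivalence. Factor $(1,f)$ as a weak equivalence $X\to Y$ followed by a fibration $Y\to X\times X'$. Both projections from $Y$ are trivial fibrations. Put
\[ H=Y_\flat\times_{X_\flat\times X'_\flat}(G\times G'). \]

Given $U\to(Y,H)$, the chosen extensions give $V\to(X\times X',G\times G')$. The presheaf component lifts to $Y$ under $X_U$, and the component in $H$ is then determined. Choosing such lifts makes $(Y,H)$ a $J$-pair for which both projections are maps of $J$-pairs. So $H\to G$ and $H\to G'$ are maps of $\Omega$-algebras.

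Let $b$ be a $k$-boundary in $H$; we also write $b$ for its images. Given $g\in G(b)$, lift $\varphi(g)$ to $Y(b)$. The image of this lift in $X'(b)$ is joined by a path to $\varphi'(g')$ for some $g'\in G'(b)$. Lift that path along the fibration $Y(b)\to X(b)\times X'(b)$, keeping the first coordinate fixed. Its end gives a cell of $H(b)$ over $(g,g')$. So $H(b)\to G(b)$ is surjective, and likewise for $G'$.

For $k=N$ there are bijections $G(b)\cong\pi_0Y(b)\cong G'(b)$. Hence two cells of $H(b)$ agree in $G$ if and only if they agree in $G'$. Identify such cells, and call the quotient $\bar H$. The operations descend to $\bar H$. Indeed, those of dimension below $N$ take no $N$-cells as arguments, and an $N$-cell of $\bar H$ is determined by its boundary and its image in $G$. The last fact also shows that $\bar H$ is a weak $N$-category. Both of its projections are surjective equivalences.
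\end{proof}

\section{A Higher Category of Spans}\label{sec-span}

We write $\Fun$ for the internal hom of $\Cat_n$, and $\B^\simeq$ for the space of objects of $\B$. Let $\Lambda$ be the poset $\bullet\leftarrow\bullet\rightarrow\bullet$.

\begin{theorem}\label{span}
There is a functor $\Span\maps\Lex_n\to\Cat_{n+1}$, preserving finite products, such that $\Span(\B)$ has
\begin{itemize}
\item $\B^\simeq$ as its space of objects,
\item the fibre of $\Fun(\Lambda,\B)\to\B\times\B$ over $(A,B)$ as its hom from $A$ to $B$,
\item pullback as its composition, and
\item the spans whose legs are both equivalences as its invertible $1$-cells.
\end{itemize}
If $\B$ is a bicategory, then $G(\B)$ presents $\Span(\B)$.
\end{theorem}

\begin{proof}
The functor is constructed in Proposition~\ref{segal}, and the last assertion is Proposition~\ref{present}.
\end{proof}

\subsection{Kan Extensions}

For a poset $P$, the underlying $\infty$-category of $\Fun(P,\B)$ is that of $P$-diagrams in the underlying $\infty$-category of $\B$. Its homs are the ends
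\[ \Fun(P,\B)(F,F')\simeq\int_{p\in P}\B(Fp,F'p) \]
in $\Cat_{n-1}$, compatibly with restriction in $P$. This is the end formula for enriched functor categories; see~\cite[Theorem~5.84]{Hei}.

\begin{lemma}\label{kan}
Let $\B$ have finite limits, and let $Q$ be a full subposet of a finite poset $P$. Let $\Fun_Q(P,\B)$ be the full subcategory of $\Fun(P,\B)$ on the diagrams that are right Kan extended from $Q$ in the underlying $\infty$-category. Then restriction $\Fun_Q(P,\B)\to\Fun(Q,\B)$ is an equivalence of $(\infty,n)$-categories.
\end{lemma}

\begin{proof}
The pointwise formula for these Kan extensions involves only finite limits. So they exist, and restriction is essentially surjective.

Take $F,F'$ in $\Fun_Q(P,\B)$ and put $H(p,p')=\B(Fp,F'p')$. Its end is the limit of $H$ weighted by the hom functor of $P$. Each $\B(Fp,-)$ preserves finite limits, so $H$ is right Kan extended from $P^\op\times Q$. The end is therefore the limit of $H|_{P^\op\times Q}$ weighted by $(p,q)\mapsto P(p,q)$.

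This weight is the left Kan extension of the hom functor of $Q$ along $Q^\op\times Q\to P^\op\times Q$, since left Kan extension takes $Q(-,q)$ to $P(-,q)$. Thus restriction from the end over $P$ to the end over $Q$ is an equivalence. This proves full faithfulness.
\end{proof}

\subsection{Composition of Spans}

By~\cite{BR}, an $(\infty,n+1)$-category is the same as a simplicial object $S$ in $\Cat_n$ such that $S_0$ is a space, the Segal maps $S_m\to S_1\times_{S_0}\dots\times_{S_0}S_1$ are equivalences, and the Segal space $[m]\mapsto S_m^\simeq$ is complete. Its homs are the fibres of $S_1\to S_0\times S_0$.

Let $\Sigma^m$ be the poset of pairs $(i,j)$ with $0\leq i\leq j\leq m$, having an arrow $(i,j)\to(i',j')$ when $i\leq i'\leq j'\leq j$. Let $\Lambda^m$ be the full subposet where $j-i\leq1$.

\begin{definition}
A diagram $F\maps\Sigma^m\to\B$ is {\bf cartesian} if $F(i,k)\to F(i,j)\times_{F(j,j)}F(j,k)$ is an equivalence for all $i\leq j\leq k$. Let $E_m\subset\Fun(\Sigma^m,\B)$ be the full subcategory of cartesian diagrams. Using evaluation at the points $(i,i)$, put
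\[ S_m(\B)=E_m\times_{\B^{m+1}}(\B^\simeq)^{m+1}. \]
\end{definition}

Simplicial operators and maps in $\Lex_n$ preserve cartesian diagrams. So $S(\B)$ is a simplicial object in $\Cat_n$, functorial in $\B$.

\begin{proposition}\label{segal}
The simplicial object $S(\B)$ is an $(\infty,n+1)$-category $\Span(\B)$ with the four properties listed in Theorem~\ref{span}. The construction preserves finite products.
\end{proposition}

\begin{proof}
By pasting of pullbacks, $F$ is cartesian exactly when each $F(i,j)$ is the limit of the zigzag of spans between $i$ and $j$. This says that $F$ is right Kan extended from $\Lambda^m$. The poset $\Lambda^m$ is free on a graph, and is the colimit of $m$ copies of $\Lambda$ glued end to end. The inclusion $\Cat_1\to\Cat_n$ is a left adjoint, so it preserves this colimit. Lemma~\ref{kan} now gives
\[ E_m\simeq\Fun(\Lambda^m,\B)\simeq E_1\times_\B\dots\times_\B E_1. \]
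Pulling back along $(\B^\simeq)^{m+1}\to\B^{m+1}$ gives the Segal condition for $S(\B)$. Also $S_0(\B)=\B^\simeq$.

The space $S_m(\B)^\simeq$ is the space of cartesian diagrams in the underlying $\infty$-category of $\B$. These spaces form the usual Segal space of spans, which is complete \cite{Bar,Hau}. Completeness says that the invertible spans are those equivalent to identity spans, that is, those with invertible legs. The descriptions of the homs and of composition follow from the definition of $S(\B)$. Each step of that definition preserves finite products.
\end{proof}

\subsection{Spans in a Bicategory}

Lack's model category of bicategories~\cite{Lac} is Quillen equivalent to that of Rezk's $(2,2)$-$\Theta$-spaces~\cite{Cam}, and the latter are closed under limits and exponentials in $\Cat_2$~\cite{Rez}. In this way we regard bicategories as $(\infty,2)$-categories. Their exponential is the bicategory of pseudofunctors, pseudonatural transformations and modifications.

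\begin{proposition}\label{present}
If $\B$ is a bicategory with finite limits, then $G(\B)$ presents $\Span(\B)$.
\end{proposition}

\begin{proof}
The cells of $G(\B)$ from $A$ to $B$ form a bicategory, with composition inherited from $\B$. By Remark~\ref{recursive}, it suffices to show that this bicategory is equivalent to $\Span(\B)(A,B)$. Both are invariant under biequivalence, so we may assume that $\B$ is a $2$-category.

Since $\Lambda$ is free on a graph, every pseudofunctor $\Lambda\to\B$ is equivalent to a strict one. So $\Fun(\Lambda,\B)$ is the $2$-category of spans, pseudonatural transformations and modifications. Its projection to $\B\times\B$ lifts equivalences, by composing them with the legs. It lifts invertible $2$-cells, by pasting them onto the naturality cells. The projection is thus a fibration in Lack's model structure, and its homotopy fibre over $(A,B)$ is its strict fibre.

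In the strict fibre, transformations and modifications have identity components at $A$ and $B$. These are precisely the $2$-cells and $3$-cells of Definition~\ref{cells}.
\end{proof}

\section{Monoidal Structure on the Higher Category of Spans}\label{sec-mon}

\begin{theorem}\label{main}
Let $\B$ be an $(\infty,n)$-category with finite limits.
\begin{enumerate}
\item $\Span(\B)$ is a symmetric monoidal $(\infty,n+1)$-category. Its tensor product is induced by the product of $\B$, and every object is self-dual.
\item This structure is natural in $\B$ and is the only natural one. Precisely, for $1\leq k\leq\infty$, the space of lifts of the functor $\Span$ to $E_k$-monoidal $(\infty,n+1)$-categories is contractible.
\item For every $k\geq0$, it induces on each presentation of $\Span(\B)$ the structure of a $k$-tuply monoidal weak $(n+1)$-category. Up to equivalence, the result depends only on $k$ and the equivalence class of $\B$.
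\end{enumerate}
\end{theorem}

\begin{proof}
Combine Propositions~\ref{product}, \ref{duals} and~\ref{deloop} below.
\end{proof}

\begin{theorem}\label{mainbicat}
Let $\B$ be a bicategory with bipullbacks and a biterminal object. Then $G(\B)$ is a $k$-tuply monoidal weak $3$-category for every $k$. In particular, it is a monoidal tricategory in Trimble's sense. Up to equivalence, its composites are bipullbacks and its tensor products are products.

If $\B'$ is biequivalent to $\B$, there are a monoidal tricategory $H$ and strict monoidal triequivalences
\[ G(\B)\longleftarrow H\longrightarrow G(\B'). \]
\end{theorem}

\begin{proof}
Apply Theorem~\ref{main}(3) to the presentation $G(\B)$, and then Proposition~\ref{trimble} to the case $k=1$. The description of composites and tensor products comes from Theorem~\ref{bridge}(1).

For biequivalent $\B$ and $\B'$, the two one-object weak $4$-categories receive surjective equivalences from a common weak $4$-category. Choose one of its objects, and let $H$ consist of that object and all cells from it to itself. This is a subalgebra, and both maps remain surjective equivalences on it.
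\end{proof}

\subsection{Monoidal Product}

An $\infty$-category with finite products is {\bf semiadditive} if these products are also coproducts. We use three facts.
\begin{itemize}
\item[(a)] An $\infty$-category with finite products is semiadditive if its terminal object is initial and there are maps $\delta_C\maps C\times C\to C$ which, up to homotopy, are natural in $C$, unital, and compatible with products of objects \cite[2.4.3.19]{HA}.
\item[(b)] The product-preserving functors from a semiadditive $\infty$-category to an $\infty$-category with finite products form a semiadditive $\infty$-category \cite[\S2]{GGN}.
\item[(c)] Each object of a semiadditive $\infty$-category has a contractible space of $E_k$-monoid structures, for $1\leq k\leq\infty$. The multiplication is the codiagonal \cite[2.4.3.9]{HA}.
\end{itemize}

\begin{proposition}\label{product}
For $1\leq k\leq\infty$, the functor $\Span$ has a contractible space of lifts to $E_k$-monoids in $\Cat_{n+1}$. The tensor product is obtained by applying $\Span$ to the product functor $\B\times\B\to\B$, and the unit is the terminal object.
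\end{proposition}

\begin{proof}
We check (a) for $\Lex_n$. The space of maps $1\to\B$ in $\Lex_n$ is the space of terminal objects of $\B$, which is contractible. So $1$ is initial.

Let $Q\subset\Lambda$ consist of the two feet. Lemma~\ref{kan} and evaluation at the apex give a functor of $(\infty,n)$-categories
\[ \delta_\B\maps\B\times\B\simeq\Fun_Q(\Lambda,\B)\longrightarrow\B. \]
On underlying $\infty$-categories this is the product, so it preserves finite limits. It is natural in $\B$, because maps in $\Lex_n$ preserve product cones. Naturality for the two projections from $\B\times\B'$ gives compatibility with products. The legs of the cone give natural transformations from $\delta_\B(1,-)$ and $\delta_\B(-,1)$ to the identity. These are objectwise equivalences, so $\delta_\B$ is unital.

Hence $\Lex_n$ is semiadditive, with codiagonal $\delta_\B$. A lift of $\Span$ to $E_k$-monoids is the same as an $E_k$-monoid structure on $\Span$ among product-preserving functors $\Lex_n\to\Cat_{n+1}$. The claim follows from (b) and (c).
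\end{proof}

\subsection{Duals}

\begin{proposition}\label{duals}
Every object $A$ of $\Span(\B)$ is self-dual.
\end{proposition}

\begin{proof}
Duality is tested in the homotopy category. There the morphisms are equivalence classes of spans, composed by pullback and tensored by product. Since $\Span(\B)^\simeq=\B^\simeq$ naturally in $\B$, the associator and unitors are those of the product in $\B$. Take as coevaluation and evaluation the spans
\[ 1\longleftarrow A\xrightarrow{\ \Delta\ }A\times A,\qquad A\times A\xleftarrow{\ \Delta\ }A\longrightarrow1. \]
In each zigzag composite the apex is the pullback of $\Delta\times1$ and $1\times\Delta\maps A^2\to A^3$. This pullback is $A$, mapping diagonally to both copies of $A^2$. Both legs of the composite are therefore identities.
\end{proof}

\subsection{The Algebraic Structure}

\begin{proposition}\label{deloop}
Part (3) of Theorem~\ref{main} holds.
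\end{proposition}

\begin{proof}
A monoid $M$ in $\Cat_N$ has a delooping $\mathbf{B}M\in\Cat_{N+1}$. This has one object up to equivalence, whose endomorphisms form $M$, composed by the tensor product. Delooping preserves finite products, so it takes commutative monoids to commutative monoids \cite[\S6.3]{GH}. We may therefore form $\mathbf{B}^k\Span(\B)$.

Let $G$ present $\Span(\B)$. Shift its cells up by $k$ dimensions, and put a single cell in each dimension below $k$. By Remark~\ref{recursive}, the result presents $\mathbf{B}^k\Span(\B)$. Theorem~\ref{bridge} makes it a weak $(n+1+k)$-category. An equivalence $\B\simeq\B'$ gives an equivalence of the deloopings by Proposition~\ref{product}, and Theorem~\ref{bridge}(2) then gives the invariance.
\end{proof}

\section{Strictification of the Tricategory of Spans}\label{sec-strict}

\begin{theorem}\label{strictspan}
The tricategory of spans in Theorem~\ref{mainbicat} is triequivalent to a strict $3$-category. More generally, let $\B$ be any bicategory. Consider any tricategory structure on $G(\B)$ in which each identity $1$-cell has a leg that is an equivalence, such as that of~\cite[\S3]{Hof}. This tricategory is triequivalent to a strict $3$-category.
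\end{theorem}

We deduce this from a general coherence theorem.

\begin{theorem}\label{strict}
Let $\T$ be a tricategory. Suppose that, for every object $A$, no $2$-cell $I_A\To I_A$ has an automorphism other than the identity. Then $\T$ is triequivalent to a strict $3$-category.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{strictspan}]
By Theorem~\ref{bridge}(1), the identity $1$-cells in Theorem~\ref{mainbicat} are invertible in $\Span(\B)$. Their legs are equivalences by Theorem~\ref{span}. So it suffices to prove the general statement.

Say that the leg $p$ of $I_A$ is an equivalence. Let $\gamma$ be a $3$-cell from $(\varpi,f,\varrho)\maps I_A\To I_A$ to itself. Then $(p\cdot\gamma)\varpi=\varpi$. Since $\varpi$ is invertible, $p\cdot\gamma=1$. Since $p$ is an equivalence, $\gamma=1_f$. So there is only one such $3$-cell, and Theorem~\ref{strict} applies.
\end{proof}

The rest of the section proves Theorem~\ref{strict}. A triequivalence induces equivalences on the categories $\T(A,A)(I_A,I_A)$. By Theorem~\ref{gps}, we may therefore assume that $\T$ is a Gray-category.

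\subsection{Diagrams and Exchanges}

We compose $1$-cells from left to right, and write a semicolon for the composite of $2$-cells in a hom $2$-category, in the same order. In a Gray-category, $2$-cells $f\maps x\To x'$ and $g\maps y\To y'$ with $x,y$ composable have an invertible {\bf interchanger}
\[ \Sigma_{f,g}\maps (fy);(x'g)\Rrightarrow(xg);(fy'). \]
It is natural in $f$ and $g$ and compatible with whiskering. It takes identities in either variable to identities, and composites to pastings. A Gray-category whose interchangers are identities is a strict $3$-category.

\begin{definition}
\leavevmode
\begin{itemize}
\item A {\bf word} $a$ is a composable string of $1$-cells of $\T$, possibly the empty string at an object. Its composite is written $|a|$.
\item A {\bf generator} $u$ consists of parallel words $s(u),t(u)$ and a $2$-cell $|s(u)|\To|t(u)|$.
\item A {\bf layer} $(a,u,b)$ is a generator with a word on each side. It goes from $a\,s(u)\,b$ to $a\,t(u)\,b$.
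\item A {\bf diagram} $D$ is a source word followed by a finite composable sequence of layers, pictured from top to bottom. Its {\bf value} $|D|$ is the composite of the corresponding whiskered $2$-cells. It is {\bf closed} if its source and target words are empty.
\end{itemize}
\end{definition}

\begin{definition}
An {\bf exchange} $\sigma_i$ changes the $i$th and $(i+1)$st layers of a diagram, when they have the form on the left, as follows:
\begin{equation}\label{exchange}
\begin{array}{l}(a,\;u,\;b\,s(v)\,c)\\(a\,t(u)\,b,\;v,\;c)\end{array}
\quad\longmapsto\quad
\begin{array}{l}(a\,s(u)\,b,\;v,\;c)\\(a,\;u,\;b\,t(v)\,c).\end{array}
\end{equation}
Its {\bf value} is the corresponding whiskered interchanger. A {\bf path} is a composable sequence of exchanges and formal inverses of exchanges, and its value is the composite $3$-cell. A path is {\bf positive} if it uses no inverses.
\end{definition}

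Thus an exchange moves the left generator down and the right generator up. For a given diagram and a given $i$ there is at most one exchange $\sigma_i$, since $b$ is determined by the lengths of the other words.

\subsection{Reduction to Positive Paths}

We use the following theorem on braid words, due to Dehornoy~\cite{Deh} and based on work of Garside. Start with any word in the letters $\sigma_1^{\pm1},\dots,\sigma_{r-1}^{\pm1}$, and repeatedly make the replacements
\[
\sigma_i^{-1}\sigma_j\ \longmapsto\
\begin{cases}
\text{the empty word}&\text{if }i=j,\\
\sigma_j\sigma_i^{-1}&\text{if }|i-j|\geq2,\\
\sigma_j\sigma_i\sigma_j^{-1}\sigma_i^{-1}&\text{if }|i-j|=1.
\end{cases}
\]
Then after finitely many steps one reaches a word $pq^{-1}$ with $p$ and $q$ positive.

\begin{proposition}\label{reversing}
Every path has the same endpoints and the same value as a path $pq^{-1}$ with $p,q$ positive.
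\end{proposition}

\begin{proof}
It suffices to show that each replacement can be carried out on a path without changing its endpoints or value. A subpath $\sigma_i^{-1}\sigma_j$ passes through a diagram $D$ to which both $\sigma_i$ and $\sigma_j$ apply.

If $i=j$, the two exchanges coincide and cancel.

If $|i-j|\geq2$, they affect disjoint pairs of layers. Then $\sigma_i\sigma_j$ and $\sigma_j\sigma_i$ both apply to $D$ and end at the same diagram. Their values agree by the interchange law in the hom $2$-category.

Suppose that $|i-j|=1$. The two exchanges involve three consecutive layers, with generators $u,v,w$ from top to bottom. By~\eqref{exchange}, the word above these layers has the form $a\,s(u)\,b\,s(v)\,c\,s(w)\,d$, and the layers act on the three displayed subwords. So $\sigma_i\sigma_j\sigma_i$ and $\sigma_j\sigma_i\sigma_j$ both apply, and both end with the layers in the order $w,v,u$. Suppressing whiskers, one value is $\Sigma_{u,\,v;w}$ followed by $\Sigma_{v,w}$, and the other is $\Sigma_{v,w}$ followed by $\Sigma_{u,\,w;v}$. These agree by naturality of $\Sigma_{u,-}$ with respect to the $3$-cell $\Sigma_{v,w}$.
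\end{proof}

\subsection{Positive Loops}

The hypothesis of Theorem~\ref{strict} is used only at the end of the next proof.

\begin{proposition}\label{positive}
Every positive path $\gamma$ from a diagram to itself has the identity as its value.
\end{proposition}

\begin{proof}
We call the occurrences of generators in a diagram its \emph{vertices}. Across each layer $(a,u,b)$, identify the letters of $a$ and $b$ above the layer with their copies below it. The resulting classes of letters are the \emph{wires}. The upper end of a wire is a vertex or the top of the diagram, and its lower end is a vertex or the bottom.

An exchange identifies the vertices and wires of its source with those of its target, preserving ends. By~\eqref{exchange}, the two ends of a wire are never exchanged with each other.

The loop $\gamma$ permutes the vertices and the wires. Choose $m\geq1$ such that $\gamma^m$ fixes them all. Say that two vertices \emph{meet} if they are exchanged at some step of $\gamma^m$. The classes of the equivalence relation generated by meeting are the \emph{clusters}.

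\medskip\noindent\emph{Step 1: a vertex that meets one end of a wire meets the other.}
Let $e$ be a wire, and let $v$ be a vertex that is not an end of $e$. In each diagram, $v$ has one of four positions. It is \emph{above} if it is higher than the upper end of $e$, and \emph{below} if it is lower than the lower end. Otherwise $e$ passes through the layer of $v$, and $v$ is to the \emph{left} or to the \emph{right} of $e$.

By~\eqref{exchange}, the position changes only when $v$ is exchanged with an end of $e$. An exchange with the upper end changes `above' to `left' if $v$ moves down, and `right' to `above' if $v$ moves up. An exchange with the lower end changes `left' to `below' if $v$ moves down, and `below' to `right' if $v$ moves up. So the position travels around the directed cycle
\[ \text{above}\to\text{left}\to\text{below}\to\text{right}\to\text{above}. \]
Along $\gamma^m$ it returns to where it began, so it uses all four arrows or none. Consequently, if $v$ meets one end of $e$, then both ends of $e$ are vertices and $v$ meets both.

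\medskip\noindent\emph{Step 2: clusters are closed blocks.}
Let $K$ be a cluster with more than one vertex. Each $u\in K$ meets some $v\in K$. If a wire has $u$ as an end, then $v$ is not its other end. By Step~1, that other end is a vertex meeting $v$. So a wire with one end in $K$ has both ends in $K$.

Let $w$ be a vertex outside $K$. Each $u\in K$ stays higher than $w$ throughout $\gamma^m$, or stays lower. Two vertices that meet are adjacent at some moment, so they lie on the same side of $w$. Hence all of $K$ lies on one side of $w$. It follows that $K$ occupies one fixed interval of heights throughout $\gamma^m$.

Let $e$ be a wire of the word just above this interval. Its upper end is not in $K$, so neither is its lower end, and $e$ passes through every layer of $K$. By Step~1, each vertex of $K$ stays on a fixed side of $e$.

Suppose that $u\in K$ is to the left of $e$ and $v\in K$ is to the right. Then every exchange between them moves $u$ down past $v$, and none moves it back. Since $\gamma^m$ restores their order, $u$ and $v$ do not meet. Therefore all of $K$ lies on the same side of $e$.

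We conclude that there are fixed words $a,b$ such that, throughout $\gamma^m$, the layers of $K$ form a closed diagram $Z_K$ whiskered by $a$ and $b$. Each exchange between vertices of $K$ is an exchange in $Z_K$.

\medskip\noindent\emph{Step 3: the value.}
The loop $\gamma$ is an initial segment of $\gamma^m$, so each of its exchanges takes place in one of these blocks. As $\gamma$ returns to its initial diagram, it restricts to a loop $\gamma_K$ at each $Z_K$. By the interchange law in the hom $2$-category, the value of $\gamma$ is a composite of whiskerings of the values of the $\gamma_K$. Each of these values is an automorphism of a $2$-cell $|Z_K|\maps I_A\To I_A$, and so is an identity.
\end{proof}

\begin{proposition}\label{coherence}
Any two paths with the same endpoints have the same value.
\end{proposition}

\begin{proof}
It suffices to show that every loop has the identity as its value. Exchanges preserve the source word and the multiset of generators, so only finitely many diagrams are joined by paths to a given one. From the base of the loop we can therefore reach a diagram $D_0$ such that every diagram reached from $D_0$ by a positive path has a positive path back to $D_0$. After conjugation, we may assume that the loop is based at $D_0$.

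By Proposition~\ref{reversing}, the loop has the value of $pq^{-1}$ for positive paths $p,q\maps D_0\to D_1$. Choose a positive path $r\maps D_1\to D_0$. By Proposition~\ref{positive}, both $pr$ and $qr$ have the identity as their value. So $p$ and $q$ have the same value.
\end{proof}

\subsection{The Strict $3$-Category}

\begin{proof}[Proof of Theorem~\ref{strict}]
Define a Gray-category $\mathcal F$ as follows. It has the objects of $\T$, words as $1$-cells, and diagrams as $2$-cells. A $3$-cell $D\Rrightarrow D'$ between diagrams with the same source and target words is a $3$-cell $|D|\Rrightarrow|D'|$ of $\T$. Words and diagrams are composed and whiskered by concatenation. The operations on $3$-cells and the interchangers are those of $\T$.

Evaluation $\mathcal F\to\T$ is a Gray-functor. It is bijective on objects, surjective on $1$-cells and on $2$-cells with any given boundary, and bijective on $3$-cells with any given boundary. Hence it is a triequivalence.

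Call a $3$-cell $D\Rrightarrow D'$ of $\mathcal F$ \emph{structural} if it is the value of a path from $D$ to $D'$. Structural cells include the identities and are closed under inverses, whiskering and both compositions in the hom $2$-categories. Every interchanger of $\mathcal F$ is structural, being a pasting of interchangers of single layers. By Proposition~\ref{coherence}, there is at most one structural cell from $D$ to $D'$.

Form $\mathcal H$ from $\mathcal F$ by identifying diagrams joined by a structural cell, and identifying $3$-cells that differ by composition with structural cells at their source and target. To compose classes represented by $D\Rrightarrow D'$ and $D''\Rrightarrow D'''$, insert the unique structural cell $D'\Rrightarrow D''$. The other operations descend by the closure properties above.

So $\mathcal H$ is a Gray-category. Its interchangers are identities, so it is a strict $3$-category. By uniqueness of structural cells, the quotient map $\mathcal F\to\mathcal H$ is bijective on $3$-cells with any given boundary. It is bijective on objects and $1$-cells and surjective on $2$-cells. It is therefore a triequivalence, and $\T$ is triequivalent to $\mathcal H$.
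\end{proof}

\begin{remark}
The tensor product cannot be made strict as well. The endomorphisms of the unit of $\Span(\B)$ form $\B$ with its cartesian product. Since $\Span(\B)$ is symmetric, their Eckmann--Hilton braiding is the symmetry of that product. For a strict monoid in strict $3$-categories, this braiding is the identity. If $\Span(\B)$ were equivalent to such a monoid as a monoidal $(\infty,3)$-category, then the two projections $A\times A\to A$ would be isomorphic for every $A$. Any two parallel $1$-cells of $\B$ would then be isomorphic, which already fails for finite sets.
\end{remark}

\end{document}
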